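\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ac}[1]{(\mathrm{ac}_{#1})}

\title[The sharp McCoy threshold]
{The sharp McCoy threshold for every annihilator rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tran and Nguyen constructed a reduced ring with the annihilator condition that
satisfies $(A_2)$ but not $(A_3)$. We extend this to a sharp hierarchy. Suppose
that the annihilator of each finite subset of a commutative ring is the
annihilator of $d$ elements. Then $(A_{d+2})$ forces the ring to be McCoy, and
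we show that $(A_{d+1})$ does not, for any $d\ge1$. The counterexamples are
reduced local algebras over an arbitrary field. They can be made to satisfy the
annihilator hypothesis for all subsets below any prescribed cardinality. We
determine all possible pairs of values of the two invariants involved, both for
arbitrary rings and for rings whose zero-divisors form an ideal.
\end{abstract}

\maketitle

\section{Introduction}

Rings are commutative, nonzero and unital. We write $Z(R)$ for the set of
zero-divisors of $R$ and call all other elements \emph{regular}. An ideal is
\emph{faithful} if its annihilator is zero. A ring satisfies $(A_n)$ if every
faithful ideal generated by $n$ elements contains a regular element. It is
\emph{McCoy} if it satisfies $(A_n)$ for all $n$. Condition $(A_1)$ always
holds, and $(A_{n+1})$ implies $(A_n)$.

For an integer $d\ge1$ and an infinite cardinal $\lambda$, say that $R$
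satisfies $\ac{d,\lambda}$ if for every $E\subseteq R$ with $|E|<\lambda$ there
are $t_1,\dots,t_d\in R$ such that $\Ann(E)=\Ann(t_1,\dots,t_d)$. Define
\[
 \alpha(R)=\inf\{d\ge1: R\text{ has }\ac{d,\aleph_0}\},\qquad
 \mu(R)=\sup\{n\ge1: R\text{ has }(A_n)\}.
\]
Both lie in $\{1,2,\dots,\infty\}$. We call $\alpha(R)$ the \emph{annihilator
rank}. The classical annihilator condition (a.c.) of Henriksen and Jerison
\cite{HJ} says that $\alpha(R)=1$, and their countable annihilator condition is
$\ac{1,\aleph_1}$. The ring is McCoy exactly when $\mu(R)=\infty$.

\subsection*{Previous results}
Lucas \cite{Lucas} showed that (a.c.) and the McCoy property are independent
for reduced rings, and that $(A_n)$ does not imply $(A_{n+1})$. He asked whether
a reduced non-McCoy ring can have both (a.c.) and $(A_n)$ for some $n\ge2$
\cite[Problem~10]{CFFG}. Tran and Nguyen \cite{TN} answered this by
constructing a countable reduced ring with (a.c.) and $(A_2)$ but not $(A_3)$.
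Their ring is a $\overline{\mathbb Q}$-algebra with infinitely many
idempotents. They also proved that (a.c.) and $(A_3)$ imply McCoy. These
results settle the case $\alpha=1$. To my knowledge they are the best previous
results relating $\alpha$ and $\mu$.

\subsection*{New results}

\begin{mainthm}\label{A}
Let $k$ be a field, $d\ge1$ an integer, and $\lambda$ an infinite cardinal.
There is a reduced local $k$-algebra with residue field $k$ that satisfies
$\ac{d,\lambda}$ and $(A_{d+1})$ but not $(A_{d+2})$. If $k$ is finite or
countable and $\lambda=\aleph_0$, it can be chosen countable.
\end{mainthm}

The main theorem of \cite{TN} follows by taking $d=1$, $\lambda=\aleph_0$ and
$k=\overline{\mathbb Q}$. Already for $d=1$, Theorem~\ref{A} answers Lucas's
question with local rings, in every characteristic, and with the countable
annihilator condition in place of (a.c.). Its main new content is the case
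$d\ge2$, which leads to a complete classification.

\begin{mainthm}\label{B}
Let $a,n\in\{1,2,\dots,\infty\}$ and let $k$ be a field.
\begin{enumerate}
\item There is a ring $R$ with $(\alpha(R),\mu(R))=(a,n)$ if and only if
$n\le a+1$ or $n=\infty$. Each such pair is realized by a reduced local
$k$-algebra.
\item There is a ring $R$ with $(\alpha(R),\mu(R))=(a,n)$ in which $Z(R)$ is an
ideal if and only if $n\le a$ or $n=\infty$. Each such pair is realized by a
reduced local $k$-algebra equal to its total quotient ring.
\end{enumerate}
\end{mainthm}

By Proposition~\ref{upper} below, Theorem~\ref{A} is optimal in three respects.
Condition $(A_{d+2})$ would force the ring to be McCoy. The zero-divisors cannot
form an ideal. No single ring works for all $\lambda$.

\subsection*{Method}
The construction in \cite{TN} takes place in affine $3$-space and uses the fact
that a hypersurface is defined by one equation. The analogous statement in
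codimension $d\ge2$ is false, even locally and up to radical. For instance, two
planes meeting at a point of $4$-space cannot be defined by two equations
\cite{Har}.

Instead, we repeatedly adjoin blocks of $d$ new variables and keep only those
primes at which each block vanishes exactly when a prescribed set of
polynomials does. The difficulty is to show that any $d+1$ polynomials without
constant term still have a common zero, although they may involve the new
variables. We do this with a modified height function. The idea of correcting a
dimension count for imposed relations is borrowed from Hrushovski's
predimension \cite{Hru}, but no model theory is used. The construction needs
infinitely many variables and gives no bound on the Krull dimension.

The only outside results used are standard facts about polynomial rings over a
field: unique factorization, Krull's height theorem and the dimension formula
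\cite{Mat}.

\section{Upper bounds}

\begin{lemma}\label{loc}
Let $U$ be a multiplicative set of regular elements of $R$. Each of $(A_n)$ and
$\ac{d,\lambda}$ holds in $R$ if and only if it holds in $U^{-1}R$.
\end{lemma}

\begin{proof}
Every element of $U^{-1}R$ is a unit times an element of $R$. For any
$E\subseteq R$, the annihilator of $E$ in $U^{-1}R$ is $U^{-1}\Ann_R(E)$, and it
contracts to $\Ann_R(E)$. An ideal $I$ of $R$ contains a regular element if and
only if $U^{-1}I$ does. The lemma follows.
\end{proof}

Part (a) of the next result is the argument of \cite[Proposition~2.1]{TN}, with
$d$ elements in place of one.

\begin{proposition}\label{upper}
Each of the following implies that $R$ is McCoy.
\begin{enumerate}
\item[(a)] $\alpha(R)\le d$ and $R$ has $(A_{d+2})$.
\item[(b)] $\alpha(R)\le d$, $R$ has $(A_{d+1})$, and $Z(R)$ is an ideal.
\item[(c)] $R$ is reduced, has $(A_{d+1})$, and has $\ac{d,\lambda}$ for every
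$\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We prove $(A_n)$ for $n\ge d+3$ by induction. Let $I=(a_1,\dots,a_n)$ be
faithful, and choose $t_j$ with $\Ann(t_1,\dots,t_d)=\Ann(a_1,\dots,a_{d+1})$.
The ideal $(t_1,\dots,t_d,a_{d+2},\dots,a_n)$ is faithful and has $n-1$
generators. So it contains a regular element $\sum r_jt_j+q$ with $q\in I$.
Anything that annihilates $a_1,\dots,a_{d+1},q$ annihilates this element. Hence
$(a_1,\dots,a_{d+1},q)\subseteq I$ is faithful, and it contains a regular
element by $(A_{d+2})$.

(b) We show by induction on $n$ that any $a_1,\dots,a_n\in Z(R)$ have a nonzero
common annihilator. This is clear for $n=1$. For $n>1$ write
$\Ann(t_1,\dots,t_d)=\Ann(a_1,\dots,a_{n-1})\ne0$. Each $t_j$ is a
zero-divisor, so $(t_1,\dots,t_d,a_n)\subseteq Z(R)$. By $(A_{d+1})$ its
annihilator, which is $\Ann(a_1,\dots,a_n)$, is nonzero.

(c) Given $a\in R$, choose $b_j$ with $\Ann(b_1,\dots,b_d)=\Ann(\Ann(a))$. Then
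$ab_j=0$, and $(a,b_1,\dots,b_d)$ is faithful because $R$ is reduced. So there
is a regular element $u=ra+b$ with $ab=0$, and $a=(r/u)a^2$ in the total
quotient ring. That ring is therefore von Neumann regular. Its finitely
generated ideals are generated by idempotents, so it is McCoy. Now apply
Lemma~\ref{loc}.
\end{proof}

\section{From zero sets to local rings}

A \emph{system} over a field $K$ is a pair $(B,X)$, where $B=K[Y]$ is a
polynomial ring in a set $Y$ of variables and $X$ is a nonempty set of prime
ideals of $B$. Put $\m=(Y)$. For $E\subseteq B$, the set of \emph{common zeros}
of $E$ is
\[
 V_X(E)=\{P\in X:E\subseteq P\}.
\]
An element $f$ is \emph{zero-free} if $V_X(f)=\varnothing$.

The system satisfies $\ac{d,\lambda}$ if every $V_X(E)$ with $|E|<\lambda$ has
the form $V_X(t_1,\dots,t_d)$. It satisfies $(A_n)$ if any $n$ elements with no
common zero generate an ideal containing a zero-free element. Define
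$\alpha(B,X)$ and $\mu(B,X)$ as for rings.

Call the system \emph{centered} if $\bigcup_{P\in X}P=\m$. In that case the
zero-free elements are those outside $\m$, and $(A_n)$ says that any $n$
elements of $\m$ have a common zero.

The next two lemmas turn systems into rings. They begin with a known device:
repeat each point infinitely often and allow changes on small sets. See the
$A+B$ rings in \cite{Huc}, and \cite[Section~3]{TN}.

\begin{lemma}\label{ring1}
Let $K=k(\pi)$ with $\pi$ an indeterminate, let $(K[Y],X)$ be a system, and put
$\Lambda=k[\pi]_{(\pi)}[Y]$. Assume that
\begin{equation}\label{L}
 \text{every element of }1+\pi\Lambda\text{ is zero-free.}\tag{L}
\end{equation}
Let $\lambda$ be an infinite regular cardinal. There is a reduced local
$k$-algebra $L$, with residue field $k$, that has the same $\alpha$ and $\mu$
as the system and satisfies $\ac{d,\lambda}$ whenever the system does. If
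$\lambda=\aleph_0$ and $k,Y,X$ are at most countable, then $L$ is countable.
\end{lemma}

\begin{proof}
We have $K[Y]=\Lambda[1/\pi]$. After multiplying by powers of $\pi$, all
elements and coefficients in the conditions on the system may therefore be
taken in $\Lambda$.

Put $\Omega=X\times\lambda$, and call a subset of $\Omega$ \emph{negligible} if
it has cardinality less than $\lambda$. Let
\[
 R\subseteq\prod_{(P,\xi)\in\Omega}\Lambda/(P\cap\Lambda)
\]
consist of those $r$ for which some $f\in\Lambda$ satisfies
$r(P,\xi)=f\bmod P$ outside a negligible set. We call $f$ a
\emph{representative} of $r$. The ring $R$ is reduced and is closed under
changing values on negligible sets.

For $A\subseteq R$ let $V(A)\subseteq\Omega$ be its common zero set. The
factors are domains, so $\Ann(A)$ consists of the elements supported in $V(A)$.
Also $R$ contains the indicator function of each point. Hence
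$\Ann(A)=\Ann(A')$ if and only if $V(A)=V(A')$, and $\Ann(A)=0$ if and only if
$V(A)=\varnothing$. Since no fiber $\{P\}\times\lambda$ is negligible, we have:
\begin{quote}
$(*)$ Given finitely many elements of $R$ with chosen representatives, every
fiber has a point at which all of them agree with their representatives.
\end{quote}

\emph{Annihilator conditions.}
Let $A\subseteq R$ with $|A|<\lambda$. Choose a representative of each element,
forming a set $E$, and suppose that $V_X(E)=V_X(t_1,\dots,t_d)$ with
$t_j\in\Lambda$. As $\lambda$ is regular, all elements of $A$ agree with their
representatives outside a single negligible set $F$. Regard $t_j$ as a function
on $\Omega$, and redefine it to be $0$ on $F\cap V(A)$ and $1$ on
$F\setminus V(A)$. The resulting $d$ elements of $R$ have common zero set
$V(A)$. So both $\ac{d,\lambda}$ and $\ac{d,\aleph_0}$ pass from the system to
$R$.

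Conversely, suppose that a finite set $E\subseteq\Lambda$ has the same
annihilator in $R$ as $r_1,\dots,r_d$. By $(*)$, representatives $t_j$ of the
$r_j$ satisfy $V_X(E)=V_X(t_1,\dots,t_d)$. Thus $R$ and the system have the
same $\alpha$.

\emph{The conditions $(A_n)$.}
Suppose that the system has $(A_n)$ and $(r_1,\dots,r_n)$ is faithful. By
$(*)$, representatives $f_j$ of the $r_j$ have no common zero in $X$. So some
$\sum u_jf_j$ with $u_j\in\Lambda$ is zero-free, and $\sum u_jr_j$ vanishes only
on a negligible set. At each point of that set choose an index $j$ for which
$r_j$ is nonzero there. Change the value of $u_j$ at that point to $1$ and the
values of the other coefficients to $0$. This gives a regular element of
$(r_1,\dots,r_n)$.

Conversely, suppose that $R$ has $(A_n)$ and $f_1,\dots,f_n\in\Lambda$ have no
common zero. Then some $\sum r_jf_j$ is regular in $R$. If $u_j$ represents
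$r_j$, then $\sum u_jf_j$ is zero-free by $(*)$. Thus $R$ and the system have
the same $\mu$.

\emph{Passing to a local ring.}
The element $\pi$ is regular in $R$. So is every element of $1+\pi R$, by
\eqref{L} applied in each coordinate. In particular $1\notin\pi R$. Hence
$\pi R$ is a maximal ideal of the subring $R'=k+\pi R$, with residue field $k$,
and all elements of $R'\setminus\pi R$ are regular. Put $L=R'_{\pi R}$. Since
$R'[1/\pi]=R[1/\pi]$, Lemma~\ref{loc} shows that $R$, $R'$ and $L$ satisfy the
same conditions $(A_n)$ and the same annihilator conditions. Under the
countability hypotheses $R$ is countable, and hence so is $L$.
\end{proof}

\begin{lemma}\label{ring2}
For every centered system $(B,X)$ over $k$, there is a reduced local
$k$-algebra, equal to its total quotient ring, with the same $\alpha$ and
$\mu$.
\end{lemma}

\begin{proof}
Put $\Omega=X\times\mathbb N$ and let $s$ be an indeterminate. Let
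$R\subseteq\prod_{(P,j)\in\Omega}(B/P)[s]$ consist of the functions $f+v$,
where $f\in B$ and $v$ has finite support and values divisible by $s$. This is
a reduced ring. For each point of $\Omega$ it contains an element supported
exactly there. So annihilators and common zero sets determine each other, as in
the previous proof.

For finitely many elements $r_j=f_j+v_j$ we have
\begin{equation}\label{tails}
 V(r_1,\dots,r_n)=\bigl(V_X(f_1,\dots,f_n)\times\mathbb N\bigr)\setminus F,
\end{equation}
where the finite set $F$ is the union of the supports of the $v_j$. Thus $f+v$
is a zero-divisor exactly when $f\in\m$, and $Z(R)$ is an ideal. It follows
that $R$ has $(A_n)$ if and only if any $n$ elements of $\m$ have a common
zero. So $\mu(R)=\mu(B,X)$.

If $V_X(f_1,\dots,f_n)=V_X(t_1,\dots,t_d)$, then the set \eqref{tails} equals
$V(t_1+s1_F,t_2,\dots,t_d)$. Conversely, the set \eqref{tails} projects onto
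$V_X(f_1,\dots,f_n)$, so equal zero sets in $\Omega$ give equal zero sets in
$X$. Hence $\alpha(R)=\alpha(B,X)$. The total quotient ring $R_{Z(R)}$ is local,
and it has the same invariants by Lemma~\ref{loc}.
\end{proof}

\section{A tower of polynomial rings}\label{tower}

\subsection*{Heights}
For a prime $P$ of $K[Y]$ and a set of variables $S\subseteq P\cap Y$, put
\[
 h(P)=\sup_{F\subseteq Y\text{ finite}}\hgt(P\cap K[F]),\qquad
 h_S(P)=h(P\cap K[Y\setminus S]).
\]
Under the identification $K[Y]/(S)=K[Y\setminus S]$, the prime $P/(S)$ becomes
$P\cap K[Y\setminus S]$. In particular $P$ is generated by $S$ and this
contraction.

\begin{lemma}\label{heights}
Let $P$ be a prime of $K[Y]$.
\begin{enumerate}
\item[(a)] If $Y'\subseteq Y$, then $h(P\cap K[Y'])\le h(P)$. If these numbers
are equal and finite, then $P$ is generated by $P\cap K[Y']$. Extending a prime
from $K[Y']$ to $K[Y]$ preserves $h$.
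\item[(b)] If $T\subseteq P\cap Y$ is finite, then $h(P)=h_T(P)+|T|$. If
$h(P)\le1$ then $P$ is principal, and if $h(P)=0$ then $P=0$.
\end{enumerate}
Now let $N\supseteq P$ be prime, let $S\subseteq P\cap Y$, and suppose that
$h_S(P)\le r<\infty$.
\begin{enumerate}
\item[(c)] For $g\in N$ there is a prime $P'$ with
$P+(g)\subseteq P'\subseteq N$ and $h_S(P')\le r+1$.
\item[(d)] For $S\subseteq S'\subseteq N\cap Y$ there is a prime $P'$ with
$P+(S')\subseteq P'\subseteq N$ and $h_{S'}(P')\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite sets $F\subseteq F'$, a prime of $K[F]$ extends to a prime of
$K[F']$ of the same height. Hence $\hgt(P\cap K[F])\le\hgt(P\cap K[F'])$, with
equality only if the first prime generates the second. So if $h(P)$ is finite
and attained at $F$, then $P\cap K[F]$ generates $P$. These facts give (a).
Part (b) follows from the dimension formula and unique factorization in the
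rings $K[F]$.

For (c) and (d), factor out $(S)$ to assume that $S=\varnothing$. Let $P$ be
generated by a prime $\q\subseteq K[F]$ of height at most $r$, with $F$ finite.

In (c), enlarge $F$ so that $g\in K[F]$, and choose a prime
$\q'\subseteq N\cap K[F]$ minimal over $\q+(g)$. Krull's theorem in $K[F]/\q$
and the dimension formula give $\hgt\q'\le r+1$. Take $P'=\q'K[Y]$.

In (d), choose a prime $\q'\subseteq N\cap K[F]$ minimal over $\q+(S'\cap F)$.
In the same way $\hgt\q'\le r+|S'\cap F|$. So $\q''=\q'\cap K[F\setminus S']$
has height at most $r$ by (b). Take $P'=\q''K[Y]+(S')$.
\end{proof}

\subsection*{The construction}
Fix a field $K$, an integer $d\ge1$ and an infinite regular cardinal $\lambda$.
By recursion on ordinals $\beta\le\lambda$ we define increasing sets $Y_\beta$
of variables and increasing sets $\Sigma_\beta$ of \emph{blocks}. Write
$B_\beta=K[Y_\beta]$ and $\m_\beta=(Y_\beta)$. Each block $i\in\Sigma_\beta$
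comes with a set $E_i\subseteq\m_\beta$ and a set $T_i\subseteq Y_\beta$ of $d$
variables. The sets $T_i$ are pairwise disjoint.

Once stage $\beta$ is defined, put, for each prime $P\subseteq\m_\beta$ of
$B_\beta$,
\[
 S(P)=\bigcup\{T_i: i\in\Sigma_\beta,\ E_i\cup T_i\subseteq P\},\qquad
 \delta(P)=h_{S(P)}(P).
\]
Call such a prime \emph{admissible} if
\[
 E_i\subseteq P\iff T_i\subseteq P\qquad\text{for every }i\in\Sigma_\beta.
\]
For example, $\m_\beta$ is admissible. Call a set $E\subseteq B_\beta$
\emph{large at $\beta$} if it lies in a prime $Q\subseteq\m_\beta$ with
$\delta(Q)\le d$, and \emph{small at $\beta$} otherwise. (The words refer to
the size of its zero set.)

The recursion starts with $Y_0=\{y_0,\dots,y_{d+1}\}$ and
$\Sigma_0=\varnothing$, and takes unions at limit ordinals. To pass from
$\beta$ to $\beta+1$, do the following for every $E\subseteq B_\beta$ with
$|E|<\lambda$.
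\begin{itemize}
\item If $E$ is large at $\beta$, add a block $i=(\beta,E)$, with $E_i=E$ and
with a set $T_i$ of $d$ new variables.
\item If $E$ is small at $\beta$, add one new variable $e_{\beta,E}$, which
belongs to no block.
\end{itemize}
Put $B=B_\lambda$ and $\m=\m_\lambda$. Since $\lambda$ is regular, every subset
of $B$ of cardinality less than $\lambda$ lies in some $B_\beta$ with
$\beta<\lambda$.

For a prime $P\subseteq\m_\beta$ and $\gamma\le\beta$, write
$P_\gamma=P\cap B_\gamma$. The quantities $S(P_\gamma)$ and $\delta(P_\gamma)$
are computed at stage $\gamma$.

\begin{lemma}\label{restrict}
Let $P\subseteq\m_\beta$ be a prime of $B_\beta$, and let $\gamma\le\beta$.
\begin{enumerate}
\item[(a)] If $P$ is admissible, so is $P_\gamma$.
\item[(b)] We have $\delta(P_\gamma)\le\delta(P)$. If these numbers are equal
and finite, then $P$ is generated by $P_\gamma$ and $S(P)$.
\item[(c)] The prime $P$ contains at most $\delta(P)$ of the variables
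$y_0,\dots,y_{d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in\Sigma_\gamma$ we have $E_i\cup T_i\subseteq B_\gamma$, which gives
(a). For every other block, $T_i\cap Y_\gamma=\varnothing$. Hence
$S(P_\gamma)=S(P)\cap Y_\gamma$. Part (b) now follows from
Lemma~\ref{heights}(a), applied to the sets of variables
$Y_\gamma\setminus S(P)\subseteq Y_\beta\setminus S(P)$. Part (c) follows from
$\hgt P_0=\delta(P_0)\le\delta(P)$.
\end{proof}

The key fact is a version of Krull's height theorem for admissible primes.

\begin{proposition}\label{krull}
Let $\beta\le\lambda$ and $r\le d+1$. Let $N$ be an admissible prime of
$B_\beta$, and assume that $N=\m_\beta$ or $r<d$. Then any
$f_1,\dots,f_r\in N$ lie in an admissible prime $P\subseteq N$ with
$\delta(P)\le r$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the set of primes $P\subseteq N$ that contain
$f_1,\dots,f_r$ and have $\delta(P)\le r$. Applying Lemma~\ref{heights}(c) $r$
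times, starting from the zero ideal, and using $\delta\le h$, we see that
$\mathcal F$ is nonempty.

Let $P$ be the union of a nonempty chain in $\mathcal F$, and let
$F\subseteq Y_\beta\setminus S(P)$ be finite. As $K[F]$ is Noetherian,
$P\cap K[F]=P'\cap K[F]$ for some member $P'$ of the chain. Since
$S(P')\subseteq S(P)$, this prime has height at most $\delta(P')\le r$. Thus
$\delta(P)\le r$.

By Zorn's lemma, $\mathcal F$ has a maximal element, which we now call $P$. We
show that it is admissible. Let $i\in\Sigma_\beta$.

\emph{Suppose that $E_i\subseteq P$.}
Then $T_i\subseteq N$, because $N$ is admissible. Put $S'=S(P)\cup T_i$.
Lemma~\ref{heights}(d) gives a prime $P'$ with
$P+(T_i)\subseteq P'\subseteq N$ and $h_{S'}(P')\le r$. Since $P'$ contains
$P$, $E_i$ and $T_i$, we have $S'\subseteq S(P')$. So $\delta(P')\le r$. By
maximality $P'=P$, and hence $T_i\subseteq P$.

\emph{Suppose that $T_i\subseteq P$ but $E_i\not\subseteq P$.}
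Then $T_i$ is disjoint from $S(P)$, and Lemma~\ref{heights}(b) gives
\[
 0\le h_{S(P)\cup T_i}(P)=\delta(P)-d\le r-d\le1.
\]
So $r\in\{d,d+1\}$, and therefore $N=\m_\beta$. By the same lemma, $P$ is
generated by $S(P)\cup T_i$ and one element $g\in\m_\beta$, where $g=0$ if
$r=d$.

The block $i$ was added for a set that is large at some $\gamma<\beta$. Choose
a prime $Q\subseteq\m_\gamma$ with $E_i\subseteq Q$ and $\delta(Q)\le d$. Then
$h_{S(Q)}(QB_\beta)\le d$ by Lemma~\ref{heights}(a). Put
\[
 S'=S(P)\cup S(Q)\cup T_i.
\]
Lemma~\ref{heights}(d) gives a prime inside $\m_\beta$ that contains $Q$ and
$S'$ and has $h_{S'}\le d$. If $r=d+1$, enlarge it to contain $g$ by
Lemma~\ref{heights}(c). In either case we obtain a prime $P'\subseteq\m_\beta$
that contains $P$ and $Q$ and has $h_{S'}(P')\le r$.

Since $P'$ contains $P$, $Q$, $E_i$ and $T_i$, we have $S'\subseteq S(P')$. So
$P'\in\mathcal F$. But $P'\ne P$, because $E_i\subseteq P'$. This contradicts
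maximality.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{main}

Keep the notation of Section~\ref{tower}. A \emph{point} is a pair
$x=(\beta,P)$, where $\beta<\lambda$ and $P$ is an admissible prime of
$B_\beta$ such that
\begin{equation}\label{point}
 \delta(P)\le d+1,\qquad \delta(P_\gamma)\le d\quad\text{for all }\gamma<\beta.
\end{equation}

For each point we define a $B_\beta$-algebra retraction
$\rho_x\colon B\to B_\beta$ by recursion. Suppose that $\rho_x$ is defined on
$B_\gamma$, where $\beta\le\gamma<\lambda$. For $E\subseteq B_\gamma$ with
$|E|<\lambda$, put $\varepsilon=1$ if $\rho_x(E)\subseteq P$, and
$\varepsilon=0$ otherwise. Then set
\begin{equation}\label{rule}
 \begin{aligned}
 \rho_x(t)&=1-\varepsilon\quad\text{for all }t\in T_{(\gamma,E)}
   &&\text{if $E$ is large at $\gamma$},\\
 \rho_x(e_{\gamma,E})&=\varepsilon
   &&\text{if $E$ is small at $\gamma$}.
 \end{aligned}
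\end{equation}
Take unions at limit ordinals. The ideal $\p_x=\rho_x^{-1}(P)$ is a prime of
$B$, and $\p_x\cap B_\beta=P$. It need not lie in $\m$.

\begin{lemma}\label{hit}
Any $d+1$ elements of $\m$ lie in $\p_x$ for some point $x$.
\end{lemma}

\begin{proof}
The elements lie in $\m_\theta$ for some $\theta<\lambda$. By
Proposition~\ref{krull}, they lie in an admissible prime $P$ of $B_\theta$ with
$\delta(P)\le d+1$. Let $\beta\le\theta$ be least with
$\delta(P_\beta)=\delta(P)$. By Lemma~\ref{restrict}(a) and (b),
$x=(\beta,P_\beta)$ is a point.

We show by induction that $P_\gamma\subseteq\p_x$ for
$\beta\le\gamma\le\theta$. We have $\delta(P_\gamma)=\delta(P_\beta)$, so by
Lemma~\ref{restrict}(b) the ideal $P_\gamma$ is generated by $P_\beta$ and
$S(P_\gamma)$. We know that $P_\beta\subseteq\p_x$. Let $i=(\eta,E)$ be a block
with $\eta<\gamma$ and $E\cup T_i\subseteq P_\gamma$. If $\eta<\beta$, then
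$T_i\subseteq P_\beta$. If $\eta\ge\beta$, then
$E\subseteq P_\eta\subseteq\p_x$ by induction, and \eqref{rule} gives
$T_i\subseteq\p_x$. This completes the induction. The case $\gamma=\theta$
proves the lemma.
\end{proof}

For each $(d+1)$-tuple in $\m$ choose one point $x$ as in Lemma~\ref{hit}. Let
$X$ be the set of the resulting primes $\p_x$.

\begin{proposition}\label{system}
The system $(B,X)$ satisfies $\ac{d,\lambda}$ and $(A_{d+1})$ but not
$(A_{d+2})$.
\end{proposition}

\begin{proof}
Throughout, $x=(\beta,P)$ denotes a point with $\p_x\in X$.

\emph{Condition $\ac{d,\lambda}$.}
Let $E\subseteq B$ with $|E|<\lambda$, and choose $\gamma<\lambda$ with
$E\subseteq B_\gamma$.

Suppose that $E$ is large at $\gamma$, and put $T=T_{(\gamma,E)}$. Then
$E\subseteq\p_x$ if and only if $T\subseteq\p_x$. For $\beta\le\gamma$ this
holds by \eqref{rule}, and for $\beta>\gamma$ it holds because $P$ is
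admissible. So $V_X(E)=V_X(T)$.

Suppose that $E$ is small at $\gamma$, and put $t=1-e_{\gamma,E}$. If
$\beta\le\gamma$, then \eqref{rule} shows that $E\subseteq\p_x$ if and only if
$t\in\p_x$. If $\beta>\gamma$, neither holds. Indeed,
$t\in B_\beta\setminus\m_\beta$, so $t\notin\p_x$. Also
$E\not\subseteq P_\gamma$, because $E$ is small and $\delta(P_\gamma)\le d$ by
\eqref{point}. So $V_X(E)=V_X(t)$.

\emph{Condition $(A_{d+1})$.}
Let $f_1,\dots,f_{d+1}$ have no common zero in $X$. By the choice of $X$ they
do not all lie in $\m$, so we may assume that $f_1\notin\m$. Choose
$\gamma<\lambda$ with all $f_j\in B_\gamma$. Each set $\{f_1,\dots,f_j\}$ is
small at $\gamma$, since it contains $f_1$. Let $e_j$ be the variable added for
this set at that stage, and put
\[
 w=f_1+e_1f_2+\dots+e_df_{d+1}\in B_{\gamma+1}\setminus\m.
\]
If $\beta>\gamma$, then $\p_x\cap B_{\gamma+1}\subseteq\m$, so $w\notin\p_x$.
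If $\beta\le\gamma$, let $j$ be least with $f_j\notin\p_x$. By \eqref{rule},
modulo $\p_x$ we have $e_l\equiv1$ for $l<j$ and $e_l\equiv0$ for $l\ge j$.
Hence $w\equiv f_j\not\equiv0$. So $w$ is zero-free.

\emph{Failure of $(A_{d+2})$.}
By Lemma~\ref{restrict}(c) and \eqref{point}, the $d+2$ variables
$y_0,\dots,y_{d+1}$ have no common zero in $X$. The ideal they generate lies in
$\m$, and every element of $\m$ has a zero in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $\lambda$ is singular, replace it by its successor. Carry out the
construction over $K=k(\pi)$, and put $\Lambda=k[\pi]_{(\pi)}[Y_\lambda]$.

Each $\rho_x$ sends every variable to itself, to $0$ or to $1$. So it maps
$1+\pi\Lambda$ into itself. Elements of $1+\pi\Lambda$ have nonzero constant
term, whereas $\rho_x(\p_x)\subseteq\m$. Thus \eqref{L} holds.
Proposition~\ref{system} and Lemma~\ref{ring1} now give the required ring.

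If $k$ is at most countable and $\lambda=\aleph_0$, then each stage adds
countably many variables. So $B$ and $X$ are countable, and so is the ring.
\end{proof}

\section{Proof of Theorem~\ref{B}}

\begin{proposition}\label{centered}
Let $a,n\in\{1,2,\dots,\infty\}$, with $n\le a$ or $n=\infty$. Over every field
$K$ there is a centered system with $(\alpha,\mu)=(a,n)$.
\end{proposition}

\begin{proof}
We first make an observation. Suppose that $X$ contains every prime inside
$N=(y_1,\dots,y_j)$, where the $y_l$ are distinct variables. Then
$\alpha(B,X)\ge j$. Indeed, if $V_X(N)=V_X(f_1,\dots,f_r)$, then the $f_l$ lie
in $N$. By Lemma~\ref{heights}(c) they lie in a prime $P\subseteq N$ with
$h(P)\le r$. Since $P\in X$, we get $P=N$, and so $r\ge j$.

\emph{Case $n=\infty$.}
Let $B$ have $a$ variables (countably many if $a=\infty$), and let $X$ consist
of all primes inside $\m$. The system is centered, and $\mu=\infty$ because
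$\m\in X$. The observation gives $\alpha\ge a$.

For the reverse inequality, let $a$ be finite and let $J$ be an ideal. If
$J\not\subseteq\m$, then $V_X(J)=V_X(1)$. Otherwise choose
$t_1,\dots,t_a\in J$ successively, with $t_j$ outside those minimal primes of
$(t_1,\dots,t_{j-1})$ that do not contain $J$. By induction, a prime containing
$t_1,\dots,t_j$ but not $J$ has height at least $j$. The only member of $X$ of
height at least $a$ is $\m$, which contains $J$. So
$V_X(J)=V_X(t_1,\dots,t_a)$.

\emph{Case $n<a=\infty$.}
Let $B=K[y_0,y_1,\dots]$, and let $X$ consist of the primes inside $\m$ that do
not contain all of $y_0,\dots,y_n$. By Lemma~\ref{heights}(c), any $n$ elements
of $\m$ lie in a prime $P\subseteq\m$ with $h(P)\le n$, and such a prime
belongs to $X$. The elements $y_0,\dots,y_n$ have no common zero. So the system
is centered and $\mu=n$. The observation applies for every $j$, so
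$\alpha=\infty$.

\emph{Case $n\le a<\infty$.}
Take the ring $B$ of Section~\ref{tower} with $d=a$ and $\lambda=\aleph_0$. Let
$X$ consist of the admissible primes $P$ of $B$ with $\delta(P)\le d$ that do
not contain all of $y_0,\dots,y_n$.

By Proposition~\ref{krull}, any $n$ elements of $\m$ lie in an admissible prime
with $\delta\le n$. This prime belongs to $X$ by Lemma~\ref{restrict}(c). Again
$y_0,\dots,y_n$ have no common zero. So the system is centered and $\mu=n$.

Let $E\subseteq B_\gamma$ be finite, with $\gamma<\lambda$. If $E$ is large at
$\gamma$, then $V_X(E)=V_X(T_{(\gamma,E)})$ by admissibility. If $E$ is small
at $\gamma$, then $V_X(E)=\varnothing=V_X(1)$ by Lemma~\ref{restrict}(b). Hence
$\alpha\le d$.

Finally, Proposition~\ref{krull} gives an admissible prime $N$ containing
$y_1,\dots,y_d$ with $\delta(N)\le d$. By Lemma~\ref{restrict}(c),
$y_0\notin N$, so $N\in X$. Suppose that
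$V_X(y_1,\dots,y_d)=V_X(f_1,\dots,f_r)$ with $r<d$. Then the $f_l$ lie in $N$.
Proposition~\ref{krull} places them in an admissible prime $P\subseteq N$ with
$\delta(P)\le r$. As $y_0\notin P$, we have $P\in X$. So $P$ contains
$y_1,\dots,y_d$, contradicting Lemma~\ref{restrict}(c). Therefore $\alpha=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The conditions in (1) and (2) are necessary by Proposition~\ref{upper}(a) and
(b), respectively.

Suppose that $n\le a$ or $n=\infty$. Proposition~\ref{centered} over $k$ and
Lemma~\ref{ring2} give a reduced local $k$-algebra with invariants $(a,n)$ that
equals its total quotient ring. Its zero-divisors form its maximal ideal. This
proves (2), and it realizes the same pairs in (1).

The remaining pairs in (1) are $(d,d+1)$ with $d$ finite. The ring $R$ of
Theorem~\ref{A} has $\mu(R)=d+1$ and $\alpha(R)\le d$. It is not McCoy, so
Proposition~\ref{upper}(a) gives $\mu(R)\le\alpha(R)+1$. Hence $\alpha(R)=d$.
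\end{proof}

\end{document}
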